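# The shell structure of Dark Sound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all bound normal modes of a self-gravitating axion clump, keeping the perturbation of the Newtonian potential. The modes form infinitely many non-overlapping shells. We prove that the mode with principal quantum number $N$ lies strictly between the $(N-1)s$ and $Ns$ levels of the frozen potential, whatever its angular momentum $\ell$. Every such interval with $N\ge3$ therefore holds exactly $N^2$ modes, and all modes obey a Rydberg formula with quantum defect below $\min\{1,\pi/(2\ell+1)\}$. We also obtain the fine structure at large $\ell$. The displacement from the hydrogen level is asymptotically $-3$ times its frozen-potential value, so the order of levels in a shell is reversed. For the isolated clump this disproves a recently proposed ordering rule. The proofs use no numerical input.

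## I. Introduction

Light bosonic dark matter can condense into clumps in which quantum pressure balances gravity. Balatsky, Fraser and Røising [1] named the density oscillations of the condensate Dark Sound (DS). They froze the gravitational potential (the Cowling approximation) and treated the clump as a uniform ball. This gave a single bound mode, at about $0.54$ times the chemical potential $|\mu|$.

Numerical solutions of the full linearized equations show many modes [2–7]. They place the lowest near $0.42|\mu|$, and the higher ones close to hydrogen levels. Chan, Sibiryakov and Xue [5] tabulated the low levels against their frozen-potential counterparts. Chaika et al. [7] recently observed that, within a shell, the frequency decreases with angular momentum. They noted that this is a theorem for the frozen potential and left the full problem open.

A computation covers finitely many levels, and the rigorous results known to us concern stability and zero modes [8,9]. Here we treat the entire bound spectrum. Our results are:

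⋆ The modes form disjoint shells, separated by the $s$-levels of the frozen potential. We determine the exact content of every shell.

⋆ Every frequency obeys a Rydberg formula with an explicit error bound.

⋆ At large $\ell$ the frequencies lie below the hydrogen level and increase with $\ell$, contrary to the rule of Ref. [7].

Several tools come from earlier work: the level-ordering theorem of Baumgartner, Grosse and Martin [10], and the commutation method for Schrödinger operators [11,12]. Our reduction of the dipole equations is modelled on Takata's use of momentum conservation for fluid stars [13].

Section II sets up the model, and Sec. III collects bounds on the clump profile. Section IV states the results and proves the shell structure. Section V discusses observables and Sec. VI concludes. The longer calculations are in the appendices.

## II. Axion model

### A. The condensate

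As in the clump analysis of Ref. [1], we keep only Newtonian gravity:

$$i\partial_t\psi=-\frac{\nabla^2\psi}{2m}+\Phi\psi,\qquad \nabla^2\Phi=4\pi Gm^2|\psi|^2 .$$

The clump $e^{-i\mu t}\psi_0$ minimizes the energy at fixed axion number $\mathcal N$. It is unique up to symmetries, and is smooth, positive, radial, decreasing and exponentially decaying [8,9].

We measure frequencies in units of $|\mu|$ and lengths in units of $(2m|\mu|)^{-1/2}$. The rescaled profile $Q\propto\psi_0$ and the potential $V=-\Phi/|\mu|$ satisfy

$$-\nabla^2Q+Q=VQ,\qquad -\nabla^2V=Q^2. \tag{1}$$

Let $M(r)=\int_0^rQ^2s^2ds$ and $M(\infty)=2\kappa$, so that $\kappa^2=G^2m^5\mathcal N^2/(2|\mu|)$. A Gaussian trial state bounds the energy above by $-G^2m^5\mathcal N^3/(6\pi)$. By scaling, $\mu$ is three times the energy per axion. Hence

$$\kappa^2\le\pi. \tag{2}$$

### B. Linearized equations

We use reduced radial functions in $L^2(0,\infty)$ and define

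$$D_\ell=-\partial_r^2+\frac{\ell(\ell+1)}{r^2},\qquad H_\ell=D_\ell+1-V,\qquad S_\ell=QD_\ell^{-1}Q>0 .$$

Let $\alpha$ and $\beta$ be the particle and hole amplitudes, and put $u=\alpha+\beta$, $v=\alpha-\beta$. The Bogoliubov equations are

$$(H_\ell-2S_\ell)u=\omega v,\qquad H_\ell v=\omega u. \tag{3}$$

The Cowling approximation drops $S_\ell$. A bound DS mode is a solution with $0<\omega<1$.

In each sector we number the frequencies upwards by $n=0,1,\dots$, and write them as $\omega_{N\ell}$ with $N=n+\ell+1$. This numbering includes the phase and translation modes, $\omega_{10}=\omega_{21}=0$. The eigenvalues $E_{N\ell}$ of $H_\ell$ are labelled in the same way. We abbreviate $E_N=E_{N0}$, so that $E_1=0$.

We use two published facts.

1. For $\ell\ge1$, the operator $H_\ell-2S_\ell$ is nonnegative, and its only zero modes are the translations [9].
2. If a radial potential has positive Laplacian for $r>0$, its levels at fixed $N$ decrease with $\ell$ [10]. Since $\nabla^2(-V)=Q^2$, this gives $E_{N\ell}\le E_N$.

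Finally, define the effective quantum number $\nu(\omega)=\kappa/\sqrt{1-\omega}$. Eigenvalue number $n$ of the Coulomb operator

$$K(c)=-\partial_r^2+\frac c{r^2}+1-\frac{2\kappa}r\qquad\text{has}\qquad \nu=n+\tfrac12+\sqrt{c+\tfrac14}. \tag{4}$$

The hydrogen levels are $h_N=1-\kappa^2/N^2$.

## III. Form of the clump

Let $\gamma=-Q'/Q$, and introduce

$$\tau=r\gamma,\qquad p=r^2\gamma',\qquad P=1+p,\qquad \epsilon=\frac p\tau,\qquad\delta=1-\epsilon,$$

$$Y=\frac M{2\gamma},\qquad x=\frac{r^3Q^2}M,\qquad g=r^4Q^2=2\tau Yx,\qquad w=2\kappa r-r^2V .$$

Thus $H_\ell=K(\ell(\ell+1))+w/r^2$. The first equation in (1) becomes

$$r^2(V-1)=P-(\tau-1)^2. \tag{5}$$

A dot will mean $r\,d/dr$. Differentiating (5) and the definitions gives

$$\dot\tau=\tau+p,\qquad \dot P=2\tau(P-Y),\qquad \dot x=x(3-2\tau-x),$$

$$\dot g=g(4-2\tau),\qquad \dot Y=Y(x-\epsilon),\qquad\dot\epsilon=2(P-Y)-\epsilon(1+\epsilon). \tag{6}$$

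**Lemma 1.** The function $\gamma$ is nondecreasing and concave, and tends to $1$. For all $r>0$,

$$0\le p\le\tau\le r,\qquad x\le\frac{15}{5+2\tau},\qquad Y<\frac{30}{13},\qquad P<\frac{30}{13},$$

$$g<10,\qquad 0<w\le\pi,\qquad 2P+w<5.45 .$$

The proof is in Appendix A.

Put $a=rQ\,\partial_r(rQ)^{-1}$. Then $H_0=a^*a$, and its partner is

$$T=aa^*=H_0+\frac{2P}{r^2}=-\partial_r^2+\frac{P+(\tau-1)^2}{r^2}=K(0)+\frac{2P+w}{r^2}. \tag{7}$$

The operator $T$ has no zero mode, so its eigenvalues are $E_2,E_3,\dots$ [11]. Lemma 1 and Eq. (4), with $\sqrt{5.7}<2.39$, give

$$N<\nu(E_N)<N+0.89 . \tag{8}$$

For $N=1$ the upper bound follows from (2).

## IV. Dark sound normal modes

### A. Shells and fine structure

**Theorem 1.** For every $0\le\ell<N$, except for the two zero modes,

$$\boxed{E_{N-1}<\omega_{N\ell}<E_N}\qquad\text{and}\qquad\boxed{|\nu(\omega_{N\ell})-N|<\min\Big\{1,\frac{\pi}{2\ell+1}\Big\}.}\tag{9}$$

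The interval $(0,E_2)$ therefore contains only the breathing mode. For $N\ge3$, the interval $(E_{N-1},E_N)$ contains exactly one multiplet for each $\ell=0,\dots,N-1$, which makes $N^2$ modes. In particular, each sector has infinitely many bound frequencies, and all are simple in that sector.

**Theorem 2.** Let $R_{N\ell}$ be the normalized eigenfunction of $K(\ell(\ell+1))$ at $h_N$, and let $I_{N\ell}=\int Q^2R_{N\ell}^2\,dr$. As $\ell\to\infty$, uniformly in $N>\ell$,

$$\boxed{E_{N\ell}-h_N=\big(\tfrac14+o(1)\big)I_{N\ell},\qquad \omega_{N\ell}-h_N=-\big(\tfrac34+o(1)\big)I_{N\ell}.}\tag{10}$$

Moreover, there is an $\ell_0$ such that $\omega_{N\ell}<\omega_{N,\ell+1}<h_N$ whenever $\ell_0\le\ell\le N-2$.

The finite size of the clump raises a level by $I_{N\ell}/4$, while the oscillating gravitational field lowers it by $I_{N\ell}$. Theorem 2 is proved in Appendix C. The rest of this section proves Theorem 1.

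### B. Upper bounds and a comparison principle

For $\ell\ge1$, put $A=H_\ell-2S_\ell$ and $B=H_\ell$. The squared frequencies are the eigenvalues of $B^{1/2}AB^{1/2}$. This operator is nonnegative, and its essential spectrum is $[1,\infty)$ because $S_\ell$ is compact. Its min–max values are those of

$$\frac{\langle u,Au\rangle}{\langle u,B^{-1}u\rangle}.$$

Since $A<B$, we get $\omega_{N\ell}<E_{N\ell}\le E_N<1$. Every min–max value is therefore an eigenvalue, and the list is complete.

For $\ell=0$, put $y=av$, so that $\omega u=a^*y$. Gauss's law gives $aS_0a^*=Q^2$. Equation (3) is then equivalent, for $\omega\neq0$, to

$$(T^2-2Q^2)y=\omega^2y. \tag{11}$$

This operator lies strictly below $T^2$, so $\omega_{N0}<E_N$ for $N\ge2$. Its positivity follows from (13) below.

For the lower bounds we use the following principle. Given $A\ge0$, $B\ge\mathrm{const}>0$ and $\omega>0$, set $C=(A+B)/2$, $\Delta=(A-B)/2$, and

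$$\begin{aligned}J&=\tfrac12\langle u,Au\rangle+\tfrac12\langle v,Bv\rangle-\omega\langle u,v\rangle\\&=\langle\alpha,(C-\omega)\alpha\rangle+\langle\beta,(C+\omega)\beta\rangle+2\langle\alpha,\Delta\beta\rangle .\end{aligned}$$

**Lemma 2.** Let $\omega$ be eigenvalue number $n$ of a self-adjoint operator $\Lambda$, counted from the bottom of its spectrum. Suppose that

$$J>\langle\alpha,(\Lambda-\omega)\alpha\rangle\qquad\text{for all }(u,v)\ne0. \tag{12}$$

Then $\langle u,Au\rangle\le\omega^2\langle u,B^{-1}u\rangle$ cannot hold on a space of dimension $n+1$.

*Proof.* On such a space choose $v=\omega B^{-1}u$, which makes $J\le0$. Some nonzero $u$ in the space has $\alpha$ orthogonal to the first $n$ eigenfunctions of $\Lambda$. For this $u$ the right side of (12) is nonnegative, a contradiction. ∎

### C. Radial modes

Put $f=r^2Q$, $b=f\partial_rf^{-1}$ and $k=2(\tau+p)/r^2$. Then $Tf=kf$, and

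$$b^*b=T-k,\qquad bb^*=T-k+\frac{4+2p}{r^2}.$$

The operator $b^*b$ has the isolated zero mode $f$, and $bb^*$ is bounded below by a positive constant. Equation (6) gives

$$f^{-1}T^2f=k^2-\frac{\ddot k+(3-2\tau)\dot k}{r^2}=2Q^2+\frac{2M}{r^3}.$$

Expanding $(b^*b+k)^2$ therefore yields

$$T^2-2Q^2=b^*(bb^*+2k)\,b+\frac{2M}{r^3}. \tag{13}$$

In particular $\omega_{20}>0=E_1$.

Now let $N\ge3$ and $\omega=E_{N-1}$, and suppose that $\omega_{N0}\le\omega$. The span of the first $N-1$ eigenfunctions of (11) contains an $(N-2)$-dimensional space orthogonal to $f$. On this space put $u=by$, so that $\|y\|^2=\langle u,(bb^*)^{-1}u\rangle$. By (13),

$$\langle u,Au\rangle\le\omega^2\langle u,B^{-1}u\rangle,\qquad A=bb^*+2k,\quad B=bb^* .$$

This contradicts Lemma 2 with $\Lambda=T$ and $n=N-3$, once (12) is verified.

Here $C=T+(4+2p)/r^2$ and $\Delta=k$. We estimate

$$2|k\alpha\beta|\le\frac{4+2p}{r^2}\,\alpha^2+\frac{2(\tau+p)^2}{(2+p)r^2}\,\beta^2 .$$

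It suffices that $C+\omega$ strictly exceed the coefficient of $\beta^2$. (If $\beta=0$, inequality (12) follows from $C>T$.)

By (2) and (8), $\omega>1-\pi/4>1/5$. Use this together with $r\ge\tau$, Eq. (7) and Hardy's inequality $-\partial_r^2\ge1/(4r^2)$. The condition reduces to

$$\tfrac65\tau^2-2\tau+\tfrac{25}4+3p-\frac{2(\tau+p)^2}{2+p}>0,\qquad0\le p\le\tau .$$

The left side is concave in $p$, so only the endpoints need checking.

- At $p=0$ it equals $\tau^2/5-2\tau+25/4$.
- At $p=\tau$ it is at least $\tau^2/5-\tau+25/4$, because $8\tau\le(2+\tau)^2$.

Both quadratics are positive. Hence $\omega_{N0}>E_{N-1}$.

### D. Dipole modes

Appendix B removes the motion of the centre of mass. It maps the nonzero dipole modes, preserving linear independence, to solutions of

$$L_+\tilde u=\omega\tilde v,\qquad L_-\tilde v=\omega\tilde u ,$$

where $L_\pm$ are local Schrödinger operators. It also proves

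$$L_+\ge L_->\widetilde T, \tag{14}$$

where $\widetilde T$ has the same spectrum as $T$.

Inequality (14) implies (12) for $A=L_+$, $B=L_-$ and $\Lambda=\widetilde T$. If $\omega_{N1}\le E_{N-1}$ for some $N\ge3$, the modes $\omega_{31},\dots,\omega_{N1}$ would span an $(N-2)$-dimensional space excluded by Lemma 2. Hence $\omega_{N1}>E_{N-1}$.

### E. Higher multipoles

Take the positive function $\varphi=M^{5/3}/r^2$. Equation (6) and Lemma 1 give

$$\frac{r^2D_2\varphi}\varphi=\frac{10}9x(3-x)+\frac{10}3\tau x\ge\frac{5g}{3Y}\Big(1+\frac2{5+2\tau}\Big)\ge g\Big(\frac{13}{18}+\frac1{4+2\tau}\Big).$$

For positive $\varphi$, the operator $D_2$ is bounded below by the function $D_2\varphi/\varphi$. For $\ell\ge3$ we also have $D_\ell\ge D_2+6/r^2$ and $6>3g/5$. Thus

$$D_\ell\ge r^2Q^2\Big(\frac1{c_\ell}+\frac1{4+2\tau}\Big),\qquad c_2=\frac{18}{13},\qquad c_\ell=\frac{90}{119}\ \ (\ell\ge3).$$

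Insert this in $\langle u,S_\ell u\rangle=\sup_\phi\,[\,2\langle Q\phi,u\rangle-\langle\phi,D_\ell\phi\rangle\,]$ and complete the squares:

$$\langle u,S_\ell u\rangle\le\int\frac{c_\ell\,\alpha^2+(4+2\tau)\beta^2}{r^2}\,dr .$$

Since $H_1f=2\tau f/r^2$ with $f>0$, we have $H_\ell\ge(4+2\tau)/r^2$ for $\ell\ge2$. For the pair $A=H_\ell-2S_\ell$, $B=H_\ell$ this gives

$$J\ge\langle\alpha,(H_\ell-c_\ell/r^2-\omega)\alpha\rangle+\omega\|\beta\|^2. \tag{15}$$

For $\ell=2$, Lemma 1 gives $H_2-c_2/r^2=H_0+60/(13r^2)>T$. Lemma 2 then yields $\omega_{N2}>E_{N-1}$.

For any $\ell\ge2$ we may instead take $\Lambda=K(\ell(\ell+1)-c_\ell)$, because $w>0$. This gives

$$N-\nu(\omega_{N\ell})<\ell+\tfrac12-\sqrt{(\ell+\tfrac12)^2-c_\ell}<\frac\pi{2\ell+1}. \tag{16}$$

For $\ell\ge3$ the middle expression is at most $3.5-\sqrt{12.25-90/119}<0.11$. By (8),

$$\nu(\omega_{N\ell})>N-0.11>\nu(E_{N-1}).$$

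This completes the first statement in (9).

That statement and (8) imply $|\nu(\omega_{N\ell})-N|<1$, which is the second statement for $\ell\le1$. For $\ell\ge2$, the bounds $\omega_{N\ell}<E_{N\ell}$ and $w\le\pi$ give

$$\nu(\omega_{N\ell})-N<\sqrt{(\ell+\tfrac12)^2+\pi}-\ell-\tfrac12<\frac{\pi}{2\ell+1}.$$

Together with (16), this proves Theorem 1. ∎

## V. Observables and phenomenology

### A. Comparison with published levels

The table lists the radial frequencies of Ref. [5], in its units $|\mu|=0.692$. They interlace as Theorem 1 requires. These numbers play no part in the proofs.

| $N$ | $E_{N-1}$ | $\omega_{N0}$ | $E_N$ |
|---|---|---|---|
| 2 | 0 | 0.290 | 0.394 |
| 3 | 0.394 | 0.513 | 0.533 |
| 4 | 0.533 | 0.585 | 0.593 |
| 5 | 0.593 | 0.621 | 0.625 |

The splittings in Theorem 2 fall faster than exponentially in $\ell$. The reversal therefore does not conflict with the ordering seen at small $\ell$ in Ref. [7].

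### B. Sidebands and specific heat

Each mode can produce a pair of sidebands around the clump frequency. For $N\ge2$, the number of DS modes below $E_N$ is exactly

$$\frac{N(N+1)(2N+1)}6-4 .$$

The number below $\omega$ is therefore $\nu(\omega)^3/3+O(\nu^2)$, and the sidebands accumulate at an offset $|\mu|$.

The single-oscillator heat capacity of Ref. [1] must be replaced by a sum over shells. At any positive temperature, each mode contributes at least as much as an oscillator of frequency $|\mu|$. The harmonic sum for a perfectly isolated clump thus diverges, as the bound-state partition sum of hydrogen does. A finite value requires an environment that removes the outer shells.

## VI. Outlook and conclusion

The bound DS spectrum of a clump consists of one breathing mode followed by complete shells of $9,16,25,\dots$ modes. The frozen potential supplies exact boundaries between the shells, although it gives the wrong sign for their fine structure at large $\ell$.

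These results concern linear oscillations of an isolated Newtonian clump without contact or photon interactions. Two questions remain:

⋆ Where does the order within a shell turn around? Our proof gives no explicit value of $\ell_0$.

⋆ How strong must the axion self-interaction be for neighbouring shells to overlap?

## Appendix A: Bounds on the profile

### 1. Monotonicity and concavity

Equation (1) requires $V(0)>1$, so $\gamma'(0)>0$. From (6),

$$(-Q^2p)'=Q^2(M-2\gamma),$$

$$[rQ^2(p-\tau)]'=r^4Q^2\Big(\frac{2\gamma^2}{r^2}-\frac M{r^3}\Big),$$

$$(r^4Q^2\gamma'')'=r^4Q^4\Big(\frac{2\gamma'^2+4\gamma'\gamma/r}{Q^2}-1\Big).$$

The three functions being differentiated vanish at $0$ and $\infty$. Suppose one of them is positive on a maximal interval. We show that the corresponding bracket on the right is nondecreasing there. This is impossible, because the derivative must change from positive to negative.

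*First function.* Where $p<0$, $\gamma$ decreases and $M-2\gamma$ increases. So $p\ge0$.

Integrating $(Q^2P)'=-MQ^2$ gives

$$P=Q^{-2}\int_r^\infty MQ^2ds=Q^{-2}\int_r^\infty Y\,d(-Q^2). \tag{A1}$$

Thus $P$ is an average of $Y$ over $(r,\infty)$, and is bounded. Equation (5) now gives $\gamma\to1$. Hence $\tau\le r$, and both $Y$ and $P$ tend to $\kappa$.

*Second function.* Where $p>\tau$, $\gamma/r$ increases. The mean density $M/r^3$ always decreases. So $p\le\tau$.

Put $q(t)=Q^2(rt)/Q^2(r)$. Since $\gamma$ is nondecreasing and $\gamma/r$ is nonincreasing,

$$e^{\tau(1-t^2)}\le q(t)\le e^{2\tau(1-t)}\qquad(t>0). \tag{A2}$$

*Third function.* Let $\gamma''>0$ on a maximal interval $(r_1,r_2)$. We have $r_1>0$ because $\gamma/r$ is nonincreasing. On the interval, $\gamma'$ increases and $\delta$ decreases. The logarithmic derivative of $\gamma/(rQ^2)$ with respect to $\ln r$ is $2\tau-\delta$. It therefore suffices to show $\delta\le2\tau$ at $r_1$.

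This is immediate if $\tau\ge1/2$. Otherwise (A2) gives $x\ge3e^{-2\tau}>1$. At $r_1$, the condition $\gamma''=0$ reads $Y=\delta+p$, and $\gamma'''\ge0$ implies $Yx\le3p$. Hence $\delta\le(3-x)p/x\le2\tau$. So $\gamma$ is concave.

### 2. The functions $x$, $Y$, $P$ and $g$

We have $1/x=\int_0^1t^2q\,dt$, and

$$w=g\int_1^\infty t(t-1)q\,dt>0,\qquad 2\kappa r=2\tau Y+g\int_1^\infty tq\,dt+w .$$

The Gaussian bound in (A2) gives

$$\frac3x\ge1+\frac{2\tau}5+\frac{4\tau^2}{35}+\frac{8\tau^3}{315}+\frac{16\tau^4}{3465}, \tag{A3}$$

$$\int_1^\infty q\,dt\ge\frac1{2\tau+1},\qquad\int_1^\infty tq\,dt\ge\frac1{2\tau},\qquad w\ge\frac g{2\tau(2\tau+1)}. \tag{A4}$$

The first two terms of (A3) give the bound on $x$ in Lemma 1.

Write $s=\tau-1$. Equation (5) reads $r^2=2\kappa r-w-P+s^2$. Combining this with $[r-\kappa(1+3s/4)]^2\ge0$ and (2) gives

$$\tfrac34s\,(2\kappa r)+w+P\le s^2+\pi\big(1+\tfrac34s\big)^2. \tag{A5}$$

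Suppose $Y$ reaches $30/13$. Since $Y(0)=0$ and $Y(\infty)=\kappa$, it has an interior global maximum. There $x=\epsilon$ and $\dot x\le\dot\epsilon$, and $P\le Y$ by (A1). Equation (6) then gives

$$\epsilon(2-\tau)\le P-Y\le0 .$$

Hence $s\ge1$ and $\epsilon\ge(Y-1)/(2s)$. It follows that

$$P\ge1.65+\frac{0.65}s,\qquad \frac g{2\tau}=Y\epsilon\ge\frac3{2s}.$$

By (A4),

$$2\kappa r\ge\frac{60}{13}(s+1)+\frac3{2s}+w,\qquad \big(1+\tfrac34s\big)w\ge\frac1{2s}.$$

The left side of (A5) minus its right side is therefore at least

$$0.69s^2-1.26s-0.37+\frac{1.15}s\ \ge\ 0.69s^2-1.91s+1.355>0 .$$

Here we used $1/s\ge3/2-9s/16$, and the last quadratic has negative discriminant. This contradicts (A5). So $Y<30/13$, and (A1) gives $P<30/13$.

By (6), $g$ is largest at $\tau=2$. At that point (A3) gives $2\tau Y=g/x\ge5g/6$. Equations (A1) and (A4) then give

$$2\kappa r\ge\frac{17g}{15},\qquad w\ge\frac g{20},\qquad P\ge\frac g6 .$$

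Inequality (A5) with $s=1$ yields $16g/15\le1+49\pi/16$. Hence $g<10$.

### 3. The functions $w$ and $2P+w$

For $\tau\le2$, Eq. (5) gives $V\ge1$, so $w\le2\kappa r-r^2\le\pi$.

For $\tau\ge1$ we have

$$\dot w=g\int_1^\infty t(t-2)q\,dt<0 .$$

Indeed, $qe^{2\tau(t-1)}$ is nonincreasing for $t>1$, the factor $t(t-2)$ changes sign once, and

$$\int_1^\infty t(t-2)e^{-2\tau(t-1)}dt=\frac1{4\tau^3}-\frac1{2\tau}<0 .$$

Thus $w\le\pi$ everywhere.

Put $F=2P+w$ and $\rho=r-\kappa$. Equation (5) gives

$$F=P+\kappa^2+d,\qquad d=s^2-\rho^2 .$$

The limits of $F$ at $0$ and $\infty$ are $2$ and $2\kappa$. Suppose it has an interior maximum with $F\ge5.45$.

Then $d>0$, because $\pi+30/13<5.45$. Also $s>0$, because $F\le2-\tau+\tau^2+\pi\le2+\pi$ for $\tau\le1$.

At the maximum, $\dot P=-\dot w/2>0$, so $Y<P$. The condition $\dot F=0$ gives $r\rho\ge s(s+P)$. Thus $0<\rho<s$, and

$$\kappa s>\kappa\rho\ge d+sP .$$

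In particular $P<\kappa$. There are two cases.

- If $s\le1$, then $P+d<\kappa$, so $F<\kappa+\kappa^2<5$.
- If $s>1$, then (A2) and $x\le5/3$ give $w\le Yx(\tau+1)/(2\tau^2)<5\kappa/8$. So $F<21\kappa/8<5$.

Both cases contradict $F\ge5.45$. This proves Lemma 1. ∎

## Appendix B: The dipole sector

### 1. Reduction to local operators

Let $f=r^2Q$, $\chi=\tau Q$ and $\phi_0=M/(2r)$. The function $\chi$ is the translation mode, and

$$H_1f=2\chi,\qquad H_1\chi=2Q\phi_0,\qquad D_1\phi_0=Q\chi .$$

Put $\sigma=\int_0^rf\chi=M(3-x)/2$, and define

$$\tilde u=u-\frac\chi\sigma\int_0^rfu,\qquad\tilde v=v-\frac f\sigma\int_0^r\chi v ,$$

$$L_-\tilde v=-\frac\sigma f\Big[\frac{f^2}{\sigma^2}\Big(\frac{\sigma\tilde v}f\Big)'\Big]'+\frac{2\chi}f\tilde v,\qquad L_+\tilde u=-\frac\sigma\chi\Big[\frac{\chi^2}{\sigma^2}\Big(\frac{\sigma\tilde u}\chi\Big)'\Big]'+\frac{2Q\phi_0}\chi\tilde u .$$

Write $v=f\eta$. Then $(\sigma\tilde v/f)'=\sigma\eta'$, and

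$$L_-\tilde v=H_1v+\frac\chi\sigma\Big[f^2\eta'-2\int_0^r\chi v\Big].$$

The bracket equals $-\int_0^rfH_1v$. For a solution of (3), this gives $L_-\tilde v=\omega\tilde u$.

Next write $u=\chi\xi$, $\phi=D_1^{-1}Qu$ and $j=\int_0^rfu$. Then $(\sigma\tilde u/\chi)'=\sigma\xi'$, and

$$L_+\tilde u=(H_1-2S_1)u+\frac f\sigma\Big[\chi^2\xi'+\frac{2(\sigma\phi-j\phi_0)}{r^2}\Big].$$

Use $(\phi/r^2)'=-j/r^4$ and $(\phi_0/r^2)'=-\sigma/r^4$. The bracket then equals $-\int_0^r\chi(H_1-2S_1)u$, so $L_+\tilde u=\omega\tilde v$.

The transformed functions are $O(r^4)$ at the origin and square integrable, so they lie in the domains of $L_\pm$. The map $u\mapsto\tilde u$ annihilates only multiples of $\chi$. It therefore preserves independence of the nonzero modes.

Let $z=\dot\sigma/\sigma$ and $\zeta=z+2\tau$. Then $x=3z/\zeta$ and $\dot z=z(5-\delta-\zeta)$. Expanding the definitions gives

$$L_\pm=H_1+\frac{z\,(2\zeta-8+2\delta\pm\delta)}{r^2}.$$

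Since $\delta\ge0$, we have $L_+\ge L_-$.

### 2. Comparison

Let $W=(x-1+\tau)/r$. By (6), $T=-\partial_r^2+W^2+W'$. Its other partner, of the type introduced in Ref. [12], is

$$\widetilde T=-\partial_r^2+W^2-W'=H_0+\frac{2x(x-2+2\tau)}{r^2}.$$

Neither $M/(rQ)$ nor its reciprocal is square integrable. Hence $T$ and $\widetilde T$ have the same spectrum.

Concavity gives $\gamma(rt)/\gamma(r)\le\delta+\epsilon t$. Combining this with (A2) and Chebyshev's integral inequality,

$$\frac1z\le\int_0^1t^3(\delta+\epsilon t)e^{2\tau(1-t)}dt\le\frac{4+\delta}{20}\sum_{i\ge0}\frac{4!\,(2\tau)^i}{(i+4)!}.$$

For $\tau<5/2$ the sum is at most $(1-2\tau/5)^{-1}$. Therefore

$$(4+\delta)z+8\tau\ge20, \tag{B1}$$

which holds trivially for $\tau\ge5/2$ as well. In particular $\zeta>4$.

Using $(\zeta-3)/\zeta^2\le1/12$, then (B1), then the arithmetic–geometric mean inequality, we find

$$\begin{aligned}\frac{r^2(L_--\widetilde T)}{2z}&=\frac1z+\zeta-4+\frac\delta2-\frac3\zeta-\frac{6\tau(\zeta-3)}{\zeta^2}\\&>\frac1z+z+\frac{3\tau}2+\frac\delta2-\frac{19}4\\&\ge\frac1z+\frac{4-3\delta}{16}z+\frac\delta2-1\\&\ge\frac{\sqrt{4-3\delta}+\delta-2}2\ \ge\ 0 .\end{aligned}$$

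The last step uses $\delta^2\le\delta$. This proves (14). ∎

## Appendix C: Fine structure

Write $K=K(\ell(\ell+1))$, $R=R_{N\ell}$ and $I=I_{N\ell}$. All estimates below are uniform in $N>\ell$.

### 1. Eliminating the hole amplitude

Hardy's inequality gives $D_\ell\ge(\ell+\frac12)^2/r^2$, and so

$$S_\ell\le\frac{r^2Q^2}{(\ell+\frac12)^2}\le\frac{10}{(\ell+\frac12)^2r^2}. \tag{C1}$$

Since $H_\ell\ge\ell(\ell+1)/r^2$, we have $S_\ell\le\theta H_\ell$ with $\theta=O(\ell^{-4})$. Therefore

$$\langle u,S_\ell u\rangle\le\frac{\langle\alpha,S_\ell\alpha\rangle}{1-\theta}+\langle\beta,H_\ell\beta\rangle .$$

By Lemma 2, $\omega_{N\ell}$ is bounded below by the corresponding eigenvalue of $H_\ell-(1+2\theta)S_\ell$. Taking $\beta=0$ in $J$ bounds it above by that of $H_\ell-S_\ell$.

It remains to study $K+U$, where $U=w/r^2-tS_\ell$ and $0\le t\le2$. Put $\bar U=w/r^2+tS_\ell$. For large $\ell$ we have $\bar U\le4/r^2$. By (4), the relevant eigenvalue $E$ of $K+U$ satisfies $\nu(E)=N+O(1/\ell)$.

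### 2. First-order perturbation theory with a relative error

Define $E_\pm$ by $\nu(E_\pm)=N\pm\frac12$. By (4), $K+c/r^2-E_\pm$ is invertible for every real $c$ with $|c|\le\ell/2$. Hence

$$\|r^{-1}(K-E_\pm)^{-1}r^{-1}\|\le2/\ell .$$

Let $G(E)$ be the resolvent of $K$ on the orthogonal complement of $R$. Removing the $R$ term changes the operator above by $O(1/\ell)$, because

$$\|R/r\|^2=\frac{2\kappa^2}{(2\ell+1)N^3}.$$

The operator $G(E)$ increases on $[E_-,E_+]$. Thus $\|\bar U^{1/2}G(E)\bar U^{1/2}\|=O(1/\ell)$ throughout this interval.

Let $\Psi$ be the eigenfunction of $K+U$. Its component orthogonal to $R$ is $\Psi_\perp=-G(E)U\Psi$. Since $-\bar U\le U\le\bar U$,

$$\|\bar U^{1/2}\Psi_\perp\|\le O(1/\ell)\,\|\bar U^{1/2}\Psi\| .$$

We may therefore normalize $\Psi=R+\Psi_\perp$, and obtain

$$E-h_N=\langle R,U\Psi\rangle=\langle R,UR\rangle+O(1/\ell)\,\langle R,\bar UR\rangle. \tag{C2}$$

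### 3. The matrix elements

Write $R=r^{\ell+1}\varrho_\ell(r)$, with $\varrho_\ell(0)>0$. The Laguerre bound $e^{-y/2}|L_n^{(2\ell+1)}(y)|\le L_n^{(2\ell+1)}(0)$ for $y\ge0$ [14] gives $|\varrho_\ell|\le\varrho_\ell(0)$.

The function $\lambda=-\varrho_\ell'/\varrho_\ell$ satisfies

$$\lambda'=\lambda^2-\frac{2(\ell+1)}r\lambda+\frac{2\kappa}r-\frac{\kappa^2}{N^2},\qquad\lambda(0)=\frac\kappa{\ell+1}.$$

For $r<(\ell+1)^2/(2\kappa)$, the right side is positive at $\lambda=0$ and negative at $\lambda=2\kappa/(\ell+1)$. So $\lambda$ stays between these values. For large $\ell$ it follows that $\varrho_\ell\ge e^{-4\kappa}\varrho_\ell(0)$ on $r\le2\ell$.

The weight $r^{2\ell+2}Q^2$ is log-concave, with logarithmic slope $2(\ell+1)/r-2\gamma$, and $\gamma\to1$. For any fixed $0<\eta<1$, it therefore has exponentially small relative mass outside $|r/\ell-1|<\eta$. This remains true after multiplication by a fixed power of $r$. By the bounds on $\varrho_\ell$, the same holds for $Q^2R^2$.

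Next,

$$\frac w{r^2Q^2}=\int_0^\infty\Big(1+\frac yr\Big)y\,\frac{Q^2(r+y)}{Q^2(r)}\,dy\ \longrightarrow\ \frac14\qquad(r\to\infty),$$

and this ratio is $O(1+1/r)$ everywhere. Hence

$$\langle R,wr^{-2}R\rangle=\big(\tfrac14+o(1)\big)I .$$

The first inequality in (C1) gives $\langle R,S_\ell R\rangle\le(1+o(1))I$. For the reverse inequality use

$$\langle R,S_\ell R\rangle\ge2\langle\phi,QR\rangle-\langle\phi,D_\ell\phi\rangle,$$

with $\phi$ equal to $QR$ smoothly cut off to $|r/\ell-1|<\eta$. In this window,

$$\frac{(QR)'}{QR}=O(\eta)+o(1),\qquad \frac{\ell(\ell+1)}{r^2}=1+O(\eta)+o(1).$$

Letting $\ell\to\infty$ and then $\eta\to0$ gives $\langle R,S_\ell R\rangle=(1+o(1))I$. Equation (C2), with $t=0$, $1$ and $1+2\theta$, now proves (10).

Finally, the normalization of the hydrogen functions gives

$$\frac{\varrho_{\ell+1}(0)}{\varrho_\ell(0)}=\frac{\kappa\sqrt{1-(\ell+1)^2/N^2}}{(\ell+1)(2\ell+3)} .$$

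Concentration at $r\simeq\ell$ then implies $I_{N,\ell+1}/I_{N\ell}=O(\ell^{-2})$. Together with (10), this proves the ordering in Theorem 2. ∎
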